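\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Iso}{\mathrm{Iso}}
\newcommand{\Aff}{\mathrm{Aff}}
\newcommand{\GL}{\mathrm{GL}}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\rk}{rank}

\begin{document}

\title[Linear Cross Sections]{Linear Cross Sections for Flat Pseudo-Riemannian Homogeneous Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G\subset\Iso(\RR^n_s)$ be a $k$-dimensional algebraic group with transitive centralizer. Globke proved that $\RR^n$ is a trivial algebraic principal $G$-bundle over $\RR^{n-k}$, so that a complete flat pseudo-Riemannian homogeneous manifold is diffeomorphic to the product of a compact nilmanifold and a vector space. We prove this by linear algebra and one induction. The argument produces a linear subspace $W$ for which the action map $G\times W\to\RR^n$ has a polynomial inverse. It does not use the metric, and applies to every algebraic group of affine transformations with transitive centralizer.
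\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A complete flat pseudo-Riemannian manifold $M=\RR^n_s/\Gamma$ is homogeneous exactly when the isometries commuting with $\Gamma$ act transitively on $\RR^n_s$. These isometries also commute with the real Zariski closure $G$ of $\Gamma$, and one can study $M$ through the orbits of $G$.

The theory of these manifolds goes back to Wolf \cite{wolf,wolfbook} and was developed further by Baues and Globke \cite{baues,BG,globke2}. In \cite[Theorems 6.2 and 6.3]{globke}, Globke showed that $\RR^n/G$ is an affine space $\RR^{n-k}$, that $\RR^n\to\RR^n/G$ is a trivial algebraic principal bundle, and hence that $M$ is a trivial bundle with fiber $G/\Gamma$. His proof is the only one known to us. It passes to the unipotent radical $U$ of the centralizer and identifies $\RR^n/G$ with a homogeneous space of $U$. One theorem of Rosenlicht then shows that this is an affine space, and another provides local cross sections. These are glued using the vanishing of \v{C}ech cohomology on affine varieties, in an induction on $\dim G$.

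The present article gives a proof which needs none of these tools. We construct the trivialization directly, so the existence of the quotient does not have to be settled first. The results of \cite{globke} on the metric of the orbits are neither used nor discussed.

Section \ref{sec_disp} concerns the maps $x\mapsto g.x-x$. Its main point is Proposition \ref{prop_form}: if $G$ is not trivial, then there is a linear form $f$ which every element of $G$ changes by an additive constant, and not all of these constants are zero.

In Section \ref{sec_bundle} we use $f$ to split off one factor $\RR$ from both the group and the space. Repeating this gives Theorem \ref{thm_main}, which contains Globke's theorem and adds two things to it: the cross section is a linear subspace, and neither $G$ nor its centralizer has to preserve a metric. The statement for $M$ is Theorem \ref{thm_M}.

The splitting step is the classical slice construction for actions of the additive group, see Kemper \cite[Section 1]{kemper} and the references there. Cross sections cut out by linear equations also have a history. For general unipotent actions they appear on suitable strata or open subsets, as in Pukanszky's parametrization of orbits \cite[Section 3.1]{CG} and in Popov \cite[Theorem 9]{popov}. P\"uttmann \cite{puettmann} gives global slices for several classes of free unipotent actions, using among other things affine actions of $\CC^m$ which are of degree one in the group parameters. Our contribution is the observation that a transitive centralizer supplies a global linear slice at every step. Freeness alone does not: Winkelmann \cite{winkelmann} found a free affine action of $(\CC^2,+)$ on $\CC^6$ whose quotient is not an affine variety.

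\section{Prerequisites on Algebraic Groups and Flat Homogeneous Spaces}\label{sec_prelim}

\subsection{Algebraic Groups}

We write $g=(I+A,v)$ for the affine map $g.x=x+Ax+v$, and regard $\Aff(\RR^n)$ as a subgroup of $\GL_{n+1}(\RR)$ through
\[
g=\begin{pmatrix} I+A & v\\ 0&1\end{pmatrix}.
\]
A subgroup of $\Aff(\RR^n)$ is \emph{algebraic} if it is cut out by real polynomial equations in the matrix entries. A map between subsets of real vector spaces is \emph{polynomial} if it is the restriction of a polynomial map. A \emph{polynomial isomorphism} is a polynomial bijection with polynomial inverse.

\subsection{Flat Homogeneous Spaces}

By $\Iso(\RR^n_s)$ we mean the group of affine isometries of a scalar product of signature $(n-s,s)$ on $\RR^n$. It is an algebraic subgroup of $\Aff(\RR^n)$. In \cite{globke}, a subgroup with transitive centralizer in $\Iso(\RR^n_s)$ is called a \emph{Wolf group}. More generally, we call $G\subset\Aff(\RR^n)$ an \emph{affine Wolf group} if its centralizer in $\Aff(\RR^n)$ is transitive on $\RR^n$.

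Every subgroup of an affine Wolf group is an affine Wolf group. So is its real Zariski closure, because commuting with a given matrix is a polynomial condition.

The next two classical facts are not needed for Theorem \ref{thm_main}. As in \cite{globke}, they serve to translate it into a statement on manifolds.

\begin{thm}[{\cite[Theorem 2.4.17]{wolfbook}}]\label{thm_wolf}
A complete flat pseudo-Riemannian manifold $\RR^n_s/\Gamma$ with deck group $\Gamma$ is homogeneous if and only if $\Gamma$ is a Wolf group.
\end{thm}

\begin{thm}[{Malcev, see \cite[Theorems 2.1 and 2.10]{ragh}}]\label{thm_malcev}
If $\Gamma$ is a discrete Zariski-dense subgroup of a unipotent real algebraic group $G$, then $G/\Gamma$ is compact and the rank (Hirsch length) of $\Gamma$ is $\dim G$.
\end{thm}

\section{The Displacement Maps}\label{sec_disp}

Let $G$ be an affine Wolf group and $L$ its centralizer in $\Aff(\RR^n)$. Call a linear subspace of $\RR^n$ \emph{stable} if it is preserved by the linear parts of all elements of $L$. The \emph{displacement map} of $g=(I+A,v)\in G$ is
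\[
d_g(x)=g.x-x=Ax+v.
\]
If $c\in L$ has linear part $C$, then
\begin{equation}\label{eq_equiv}
d_g(c.x)=c.(g.x)-c.x=C\,d_g(x).
\end{equation}
Comparing linear parts gives $AC=CA$. Hence the kernels and images of the powers of $A$ are stable.

\begin{lem}\label{lem_stable}
Let $g=(I+A,v)\in G$ and let $E$ be a stable subspace. If $v\in E+\im A$, then $\im A\subseteq E$.
\end{lem}

\begin{proof}
By assumption, $d_g(p)\in E$ for some $p\in\RR^n$. Since $L$ is transitive, \eqref{eq_equiv} gives $d_g(x)\in E$ for all $x\in\RR^n$. So $Ax=d_g(x)-d_g(0)\in E$.
\end{proof}

For $E=\{0\}$, this is the familiar proof that $G$ acts freely. We apply the lemma to two other subspaces. The first is chosen by maximality, as in the proof of Nakayama's lemma.

\begin{prop}\label{prop_form}
If $G$ is not trivial, then there are a linear form $f$ on $\RR^n$ and an element $a\in G$ such that $f(a.0)=1$ and
\begin{equation}\label{eq_form}
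f(g.x)=f(x)+f(g.0)\qquad\text{for all } g\in G,\ x\in\RR^n.
\end{equation}
\end{prop}

\begin{proof}
As $G$ acts freely, the stable subspace $\{0\}$ does not contain the orbit $G.0$. Among the stable subspaces which do not contain $G.0$, let $E$ be one of maximal dimension.

We claim that $\im A\subseteq E$ for every $(I+A,v)\in G$. Otherwise the stable subspace $E+\im A$ is larger than $E$. It then contains $G.0$, and in particular $v$. This contradicts Lemma \ref{lem_stable}.

Now pick $a\in G$ with $a.0\notin E$, and a linear form $f$ which vanishes on $E$ and satisfies $f(a.0)=1$. For $g=(I+A,v)\in G$ we get $f(x+Ax+v)=f(x)+f(v)$, which is \eqref{eq_form}.
\end{proof}

The second subspace yields unipotence. This property is due to Wolf \cite{wolf} for isometries; for the affine setting see Baues \cite[Section 3]{baues}. We include a proof, which uses the Fitting decomposition in the manner of \cite{FGH}.

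\begin{lem}\label{lem_powers}
Every $g\in G$ is unipotent. If $G$ is algebraic, then $\ZZ\to G$, $t\mapsto g^t$, extends to a polynomial homomorphism $\RR\to G$, $t\mapsto g^t$.
\end{lem}

\begin{proof}
Let $g=(I+A,v)$. Since $\im A^n=\im A^{n+1}$, we have $A^nv=A^{n+1}y$ for some $y$, and so $v\in\ker A^n+\im A$. Lemma \ref{lem_stable} with $E=\ker A^n$ gives $A^{n+1}=0$. Thus $g$ is unipotent, and the one-parameter group $g^t=\exp(t\log g)$ is polynomial in $t$. A polynomial which vanishes on $G$ vanishes at $g^t$ for all $t\in\ZZ$, and hence for all $t\in\RR$.
\end{proof}

\section{A Trivial Bundle with a Linear Cross Section}\label{sec_bundle}

\begin{thm}\label{thm_main}
Let $G$ be an algebraic affine Wolf group of dimension $k$, for instance an algebraic Wolf group in $\Iso(\RR^n_s)$. Then there is a linear subspace $W\subseteq\RR^n$ of dimension $n-k$ such that
\[
\Phi:G\times W\to\RR^n,\qquad (g,w)\mapsto g.w,
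\]
is a polynomial isomorphism.

In particular, the geometric quotient $\RR^n/G$ exists and is the affine space $W\cong\RR^{n-k}$, the inclusion of $W$ is an algebraic cross section, and
\[
G\to\RR^n\to\RR^{n-k}
\]
is a trivial algebraic principal $G$-bundle.
\end{thm}

\begin{proof}
We prove the following by induction on $\dim V$, for all algebraic affine Wolf groups $G\subset\Aff(\RR^n)$ at once. The case $V=\RR^n$ gives the first assertion.
\begin{quote}
If $V\subseteq\RR^n$ is a linear subspace with $G.V=V$, then there is a linear subspace $W\subseteq V$ such that the action map $G\times W\to V$ is a polynomial isomorphism.
\end{quote}
Such a map is a diffeomorphism, so necessarily $\dim W=\dim V-\dim G$.

If $G$ is trivial, take $W=V$. Otherwise let $f$ and $a$ be as in Proposition \ref{prop_form}. Since $a.0\in V$ and $f(a.0)=1$, we have $V\neq\{0\}$, and $V'=V\cap\ker f$ is a hyperplane in $V$. By \eqref{eq_form},
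\[
\chi:G\to(\RR,+),\qquad \chi(g)=f(g.0),
\]
is a polynomial homomorphism, and its kernel $H$ preserves $V'$. The group $H$ is again an algebraic affine Wolf group. By induction, the action map $H\times W\to V'$ is a polynomial isomorphism for some linear subspace $W\subseteq V'$.

Let $a^t$ be as in Lemma \ref{lem_powers}. The polynomial identity $\chi(a^t)=t$ holds for $t\in\ZZ$, hence for $t\in\RR$. So $f(a^t.x)=f(x)+t$, and we have two polynomial isomorphisms:
\begin{align*}
\RR\times H&\to G, & (t,h)&\mapsto a^th, &&\text{with inverse } g\mapsto\bigl(\chi(g),\,a^{-\chi(g)}g\bigr),\\
\RR\times V'&\to V, & (t,y)&\mapsto a^t.y, &&\text{with inverse } x\mapsto\bigl(f(x),\,a^{-f(x)}.x\bigr).
\end{align*}
The action map $G\times W\to V$ is the composite of the polynomial isomorphisms
\[
\begin{array}{ccccccc}
G\times W&\to&\RR\times H\times W&\to&\RR\times V'&\to&V,\\[2pt]
(a^th,w)&\mapsto&(t,h,w)&\mapsto&(t,h.w)&\mapsto&a^th.w.
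\end{array}
\]
This completes the induction.

The remaining assertions are formal. Write $\Phi^{-1}=(\beta,\pi)$, and let $G_\CC$ be the complex Zariski closure of $G$. By Zariski density, $\beta$ maps $\CC^n$ to $G_\CC$ (note that $\det\beta=1$), and the identities
\[
\beta(x).\pi(x)=x,\qquad \beta(g.w)=g,\qquad \pi(g.w)=w
\]
hold for complex points as well. So $\Phi$ is an isomorphism $G_\CC\times W_\CC\to\CC^n$ defined over $\RR$. It identifies the action with left multiplication on the first factor, and $\pi$ with the projection to the second. Thus $\pi$ is a trivial principal bundle with cross section $W$. In particular, $\pi$ is open and surjective and its fibers are the orbits. For open $O\subseteq W_\CC$, an invariant regular function on $\pi^{-1}(O)$ is the pullback of its restriction to $O$. Hence $\pi$ is a geometric quotient.
\end{proof}

Dividing by the fundamental group gives the statement for manifolds.

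\begin{thm}\label{thm_M}
Suppose the complete flat pseudo-Riemannian manifold $M=\RR^n_s/\Gamma$ is homogeneous. Let $G$ be the real Zariski closure of $\Gamma$ and $k=\rk\Gamma$. Then $M$ is a trivial smooth fiber bundle
\[
G/\Gamma\to M\to\RR^{n-k}
\]
with compact fiber. It is associated to the principal bundle of Theorem \ref{thm_main} and has structure group $G/\Gamma_{\mathrm n}$, where $\Gamma_{\mathrm n}$ is the largest normal subgroup of $G$ contained in $\Gamma$.
\end{thm}

\begin{proof}
By Theorem \ref{thm_wolf}, $G$ is an algebraic Wolf group. It is unipotent by Lemma \ref{lem_powers}, and the deck group $\Gamma$ is discrete. So $G/\Gamma$ is compact and $\dim G=k$ by Theorem \ref{thm_malcev}. The equivariant diffeomorphism $\Phi$ induces a diffeomorphism
\[
(G/\Gamma)\times W\to M,\qquad (g\Gamma,w)\mapsto\Gamma.(g^{-1}.w).
\]
The same formula, with $w$ ranging over $\RR^n$, identifies $M$ with the quotient of $(G/\Gamma)\times\RR^n$ by the diagonal action of $G$. This is the associated bundle with fiber $G/\Gamma$. The kernel of the action of $G$ on this fiber is $\bigcap_{g\in G}g\Gamma g^{-1}=\Gamma_{\mathrm n}$.
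\end{proof}

\begin{remark}
The same proof applies to the flat affine manifold $\RR^n/\Gamma$ for any affine Wolf group $\Gamma$ which acts properly discontinuously.
\end{remark}

\begin{example}
We illustrate the construction with one of the groups in \cite[Section 4.1]{globke2}. Write points of $\RR^5_2$ as $(p,r,q)\in\RR^2\times\RR\times\RR^2$, with quadratic form $2\,p\cdot q+r^2$. Let $J$ be the rotation of $\RR^2$ by a right angle, and let $G$ consist of the isometries
\[
a^t.(p,r,q)=(p+tJq,\ r+t,\ q),\qquad t\in\RR.
\]
This is a Wolf group, since it commutes with the translations in $p$ and $r$ and with the isometries
\[
(p,r,q)\mapsto\bigl(p+rb-\tfrac12(b\cdot q)b,\ r-b\cdot q,\ q+J^{-1}b\bigr),\qquad b\in\RR^2.
\]
One can take $f=r$. Then $W=\{r=0\}$ and $\pi(p,r,q)=(p-rJq,0,q)$.

An arbitrary complement of the line $G.0$ would not do. The hyperplane $\{r=p_1\}$ is such a complement, but it misses the orbit of $(0,1,q)$ when $Jq=(1,0)$.
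\end{example}

\end{document}
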